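\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,enumerate,cite}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\coNP}{\ensuremath{\mathrm{co}\mathcal{NP}}}
\newcommand{\DP}{\ensuremath{\mathcal{DP}}}
\newcommand{\Emb}{\mathcal{E}}

\begin{document}

\title{Maximal 1-Planar Embeddings and Maximal NIC-Planar Graphs Are Hard to Recognize}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Maximality Is Hard to Recognize}
\institute{}
\maketitle

\begin{abstract}
An embedding is 1-planar if no edge is crossed twice. It is NIC-planar if,
moreover, no two crossings have two end vertices in common. An embedding is
maximal if it cannot take a further edge, and an embeddable graph is maximal if
none of its embeddings can.

We prove that it is \NP-complete to decide whether a graph has a maximal
1-planar embedding, although this takes only linear time once a rotation system
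is prescribed. Hardness holds for 3-connected graphs of bounded degree that come
with a triangulated 1-planar embedding. The existence of a planar-maximal
1-planar embedding is \NP-complete as well. We also show that recognizing
triangulated NIC-planar graphs is \NP-complete and that recognizing maximal
NIC-planar graphs is \DP-complete. Both problems had been reported to be
polynomial. Finally, we disprove the conjecture of Bachmaier et al.\ that kite
flips characterize the maximal NIC-planar graphs.
\end{abstract}

\section{Introduction}

The \emph{1-planar} graphs of Ringel~\cite{ringel} are the graphs that can be
drawn so that no edge is crossed twice. Zhang~\cite{zhang} introduced the
subclass of \emph{NIC-planar} graphs, in which two crossings have at most one
end vertex in common. Membership in either class is
\NP-complete~\cite{gb,km,nic}. The search for tractable cases has therefore
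concentrated on graphs that are full in some sense. Optimal graphs, which attain
the bounds of $4n-8$ and $3.6(n-2)$ edges, are recognized in linear
time~\cite{b-opt,nic}. Triangulated 1-planar graphs, and more generally
4-map graphs, are recognized in cubic time~\cite{cgp,b-4map}.

The most direct notion of fullness is that no edge can be added. It applies to
embeddings as well as to graphs, and the two versions differ. Brandenburg et
al.~\cite{sparse} found that both admit far fewer than $3n$ edges. Maximal
1-planar embeddings, also called maximal 1-plane graphs, have since been studied
closely, see~\cite{bt,hozd}. On the algorithmic side, Eades et al.~\cite{eades}
test in linear time whether a graph has a maximal 1-planar embedding with a
prescribed rotation system. Without maximality, a rotation system does not
help~\cite{abgr}. To our knowledge, the complexity of the problem of Eades et
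al.\ without a rotation system has remained open. An embedding is
\emph{planar-maximal} if no uncrossed edge can be added, and
Brandenburg~\cite{b-pre} lists the complexity of deciding whether such a
1-planar embedding exists as unknown. We show that both problems are
\NP-complete.

Maximal NIC-planar graphs were investigated by Bachmaier, Brandenburg, Hanauer,
Neuwirth, and Reislhuber~\cite{nic}. They describe the embeddings of these
graphs and conjecture that maximality can be verified by repeating a local move,
the \emph{kite flip}. They also quote from a preprint of
Brandenburg~\cite{b-nicpre} that triangulated NIC-planar graphs can be
recognized in time $O(n^3)$, and maximal ones in time $O(n^5)$. The journal
version~\cite{b-nic} restricts the cubic bound for NIC-planar graphs to inputs
that avoid one of two subgraphs: a $K_5$ attached along a triangle, or a 4-wheel
with an extra edge. We show that these two subgraphs together make the problem
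\NP-complete, and that maximality is \DP-complete.Table~\ref{tab:results} collects the results.

\begin{table}[tb]
\caption{Complexity of recognition. Entries that name a theorem are proved here.}
\label{tab:results}
\centering
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
 & 1-planar & NIC-planar\\\hline
some embedding & \NP-complete \cite{gb,km} & \NP-complete \cite{nic}\\
triangulated embedding & $O(n^3)$ \cite{cgp} & \NP-complete (Thm.~\ref{thm:tri})\\
planar-maximal embedding & \NP-complete (Thm.~\ref{thm:one}) & \NP-complete (Thm.~\ref{thm:tri})\\
maximal embedding & \NP-complete (Thm.~\ref{thm:one}) & \NP-complete (Thm.~\ref{thm:tri})\\
maximal graph & $O(n^5)$ stated in \cite{b-pre} & \DP-complete (Thm.~\ref{thm:dp})\\
optimal graph & $O(n)$ \cite{b-opt} & $O(n)$ \cite{nic}
\end{tabular}
\end{table}

The known hardness proofs for 1-planarity do not carry over, because every
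crossing of a maximal embedding must span a $K_4$, and graphs that have such an
embedding are easy to recognize~\cite{b-4map}. Our reduction uses crossings that
are unnecessary for drawing the graph. A vertex of degree three may leave its
triangle through any side that has a crossing behind it, and in doing so it
seals the other two sides. This choice among three sides acts as a clause.

Section~\ref{sec:prelim} fixes the terminology, and Sect.~\ref{sec:frame} turns
a formula into a plane graph that underlies all our constructions. We treat
1-planar embeddings in Sect.~\ref{sec:one} and NIC-planar graphs in
Sect.~\ref{sec:nic}. Section~\ref{sec:flip} refutes the conjecture, and
Sect.~\ref{sec:dense} shows that hardness persists at densities arbitrarily
close to the optimum. Open problems follow in Sect.~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and have $n$ vertices and $m$ edges. An \emph{embedding} is a
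drawing on the sphere in which edges neither touch nor cross themselves, and
adjacent edges do not cross. It is \emph{1-planar} if each edge is crossed at
most once. The four ends of two crossing edges are the \emph{end vertices} of the
crossing. A 1-planar embedding is \emph{NIC-planar} if any two crossings share at
most one end vertex. The \emph{faces} are the regions into which the drawing cuts
the sphere. An embedding is \emph{triangulated} if each face is bounded by three
edges or edge segments. A \emph{kite} is a 4-cycle with two crossing diagonals
and nothing else inside.

An embedding in one of the two classes is \emph{maximal} if no edge between
nonadjacent vertices can be inserted without leaving the class. It is
\emph{planar-maximal} if no such edge can be inserted uncrossed. A graph $G$ in
the class is \emph{maximal} if no graph $G+e$ is in the class. All these
properties of a given embedding can be checked in polynomial time, since an
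inserted edge runs through at most two faces.

Deleting one edge of each crossing pair leaves a plane graph. Hence a 1-planar
embedding with $x$ crossings satisfies
\begin{equation}\label{eq:euler}
m\le 3n-6+x,
\end{equation}
with equality if it is triangulated. In the latter case the graph has a spanning
plane triangulation through any given edge. For $n\ge4$ it is therefore
3-connected, and each edge lies in at least two triangles. The next fact is well
known~\cite{sparse,eades}.

\begin{lemma}\label{lem:k4}
A 1-planar embedding is planar-maximal if and only if any two vertices on a
common face are adjacent. In that case the end vertices of each crossing
induce~$K_4$.
\end{lemma}

The second statement follows from the first, because two end vertices that are
consecutive around a crossing lie on a common face.

A language is in \DP{} if it is the intersection of a language in \NP{} with one
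in \coNP. Given 3-CNF formulas $\varphi_1$ and $\varphi_2$, it is \DP-complete
to decide whether $\varphi_1$ is satisfiable and $\varphi_2$ is not~\cite{py}.
Lichtenstein's reduction to planar satisfiability gives the following.

\begin{lemma}[\cite{lichtenstein}]\label{lem:planar}
From a 3-CNF formula $\psi$ one can compute in polynomial time a 3-CNF formula
$\psi'$ with a planar incidence graph, whose variables include those of $\psi$,
such that an assignment satisfies $\psi$ if and only if it extends to a
satisfying assignment of $\psi'$. The extension can be computed in polynomial
time.
\end{lemma}

\section{Networks and Their Frames}\label{sect:frame}\label{sec:frame}

We first put formulas into a convenient shape. It resembles the constraint
graphs of Hearn and Demaine~\cite{hd}.

\begin{definition}
A \emph{network} is a connected plane graph $N$ with the following properties.
\begin{enumerate}[(N1)]
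\item Each node is a \emph{switch} of degree two or three, a \emph{clause} of
degree three, or a \emph{probe} of degree one. There is at most one probe, and
each edge has an end at a switch.
\item Each end of an edge at a switch has a sign, $+$ or $-$, and both signs
occur at every switch.
\item The girth is at least nine, and no two nodes of degree three are adjacent.
\end{enumerate}
An \emph{assignment} gives each switch a sign. An end at a switch is \emph{true}
if it has the assigned sign, and \emph{false} otherwise. The assignment is
\emph{satisfying} if each edge between two switches has a true end and each
clause has an edge with a true end. It \emph{activates} the probe if the edge at
the probe has a true end.
\end{definition}

\begin{lemma}\label{lem:network}
From a 3-CNF formula $\psi$ one can compute in polynomial time a network $N$
without a probe that is satisfiable if and only if $\psi$ is. Given a variable
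$s$ of $\psi$, one can instead give $N$ a probe so that, in addition, some
satisfying assignment activates the probe if and only if $\psi$ is satisfiable
with $s$ true. A satisfying assignment of $\psi$ yields in polynomial time one of
$N$, which activates the probe exactly if $s$ is true.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:planar} we may assume that the incidence graph is planar. We
make it connected by adding clauses $(u\vee\neg u\vee v)$ between components, and
we repeat literals so that each clause has three. Both steps preserve planarity.

As in~\cite{tovey}, replace each variable by a cycle of implications. For a
variable with $k$ occurrences, take a cycle of $\max\{3,k+1\}$ switches, each
with sign $-$ towards its successor and sign $+$ towards its predecessor. All
edges of the cycle have a true end exactly if all its switches are assigned the
same sign. Attach the $k$ occurrences, in their cyclic order and with their
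signs, to distinct switches. The probe, if required, is attached with sign $+$
to a spare switch of $s$.

To obtain (N3), subdivide every edge twice by switches of degree two. Suppose
that $\sigma'$ is inserted between a switch $\sigma$ and a node $\nu$. In a
satisfying assignment, the end of $\sigma'$ towards $\nu$ can be true only if the
end of $\sigma$ towards $\sigma'$ is true, and we may always give these two ends
the same truth value. So subdivision preserves the stated properties.\qed
\end{proof}

We now represent each node of $N$ by a polygon, its \emph{tile}. A clause becomes
a triangle. A switch or the probe becomes a quadrilateral whose corners are named
$p,t,q,f$ in cyclic order. We assign the edges at a node to distinct sides of its
tile, respecting their cyclic order. At a switch, positive ends go to $pt$ or
$tq$, and negative ends go to $qf$ or $fp$. A switch of degree two uses the
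opposite sides $pt$ and $qf$, and the probe uses $pt$. For each edge of $N$, we
glue the two corresponding sides and call the result a \emph{door}. The tiles
then form a thickening of $N$ on the sphere.

The tiles that contain a given corner follow one another along doors. They form
a path of $N$, the \emph{fan} of that corner. A tile with two doors at one corner
has degree three, so by (N3) a fan has at most three tiles and does not close up.
Consequently, the complement of the tiles consists of discs with vertex-disjoint
boundary cycles. Each face of $N$ is incident with at least five switches of
degree two, so these cycles have length at least five.

Into the disc bounded by $v_1\dots v_L$ we insert a cycle $u_1\dots u_L$ and join
$u_i$ to $v_i$ and $v_{i+1}$, with indices modulo $L$. We triangulate the inside
of the new cycle in a zigzag, so that each triangle there contains an edge of the
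cycle and each $u_i$ lies on at most two chords. All triangles created in this
step are \emph{padding triangles}. The triangles $u_{i-1}v_iu_i$ are
\emph{black}, and the other padding triangles are \emph{white}. Every side of a
black triangle is shared with a white one, and every white triangle shares a side
with a black one.

The resulting plane graph $B$ is the \emph{frame} of $N$. It has maximum degree
at most six. Let $B^+$ be $B$ together with the diagonal $pq$ of every
quadrilateral.

\begin{lemma}\label{lem:frame}
\begin{enumerate}[(i)]
\item Two faces of $B$ share at most one vertex, or exactly the two ends of a
common side. Hence $B$ is 3-connected and $B^+$ is simple.
\item The vertices of each triangle of $B^+$ lie on a common face of $B$, and
$B^+$ contains no $K_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The union of at most four fans has at most eight edges, so it is a forest. Thus
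two fans that meet do so in a path. Each edge of this path is a door that joins
the two corners, so the path has at most one edge. This proves (i) for two tiles.
A padding triangle contains at most two corners of tiles, and these are the ends
of a side that is not a door. The remaining cases of (i) follow. Faces that are
bounded by cycles and meet in this way make a plane graph 3-connected~\cite{mt}.

Pairwise intersecting paths in a forest have a common node. Hence three or four
pairwise adjacent corners lie on one tile. Four is impossible, since $t$ and $f$
are not adjacent by (i). Now consider a clique that contains some $u_i$. The only
corners of tiles adjacent to $u_i$ are $v_i$ and $v_{i+1}$. Each $v_j$ is
adjacent to no inserted vertex except $u_{j-1}$ and $u_j$, and the vertices
$u_1,\dots,u_L$ induce a triangulated polygon. So the clique is contained in a
padding triangle.\qed
\end{proof}

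All our graphs arise from $B^+$ by giving each face of $B$ some \emph{new
vertices}, which are adjacent only to each other and to corners of that face. The
corners and the new vertices of a face form its \emph{block}. By
Lemma~\ref{lem:frame}, every triangle and every $K_4$ lies in a block, and two
blocks share at most two vertices.

Every switch receives a new vertex $z$, its \emph{center}, which is adjacent to
$p,t,q,f$. This creates exactly two copies of $K_4$, namely $\{z,p,q,t\}$ and
$\{z,p,q,f\}$. The switch has two \emph{standard drawings} inside its tile, in
which $pq$ crosses either $zt$ or $zf$. In each of them, two sides of the tile
belong to the kite, and we call them \emph{covered}. The other two sides are
\emph{open}. An open side $uv$ bounds a triangle $uvz$, which we call a
\emph{pocket} with \emph{apex} $z$. Choosing a standard drawing amounts to
choosing whether the positive or the negative sides are covered.

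\section{Recognizing Graphs with a Maximal 1-Planar Embedding}\label{sec:one}

Let $N$ be a network without a probe. Besides the centers, give each clause a new
vertex $w$ adjacent to its three corners. We complete this graph in two ways.
\begin{itemize}
\item In $G_1(N)$, each padding triangle receives three new vertices that form a
$K_6$ with its corners.
\item In $G_2(N)$, each door between two switches and one \emph{designated} side
of each clause receive a \emph{hermit}. This is a new vertex adjacent only to the
two ends of that side.
\end{itemize}
We draw $K_6$ as two nested triangles with three kites between them. With each
$w$ inside its tile and the switches in standard drawings, we obtain a
triangulated 1-planar embedding of $G_1(N)$.

In this section, \emph{true ends correspond to covered sides}. Call a face
\emph{thin} if it is incident with only two vertices.

\begin{lemma}\label{lem:complete}
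If $N$ is satisfiable, then $G_1(N)$ has a maximal and $G_2(N)$ has a
planar-maximal 1-planar embedding.
\end{lemma}
\begin{proof}
Draw the frame, and draw the switches according to a satisfying assignment. Every
clause $abc$ has a side, say $ab$, that is covered by the neighboring switch. We
can \emph{move $w$ across $ab$} as follows. Place $w$ in the thin face of that
switch at $ab$, join it to $a$ and $b$ inside this face, and let $wc$ cross $ab$.
The clause tile now consists of two thin faces, one at $ac$ and one at $bc$. In
the switch we obtain thin faces at $aw$ and $bw$, and one face whose vertices are
$a,w,b$.

For $G_1(N)$, perform one such move in every clause and draw each $K_6$ inside
its padding triangle. The vertices on each face are pairwise adjacent. So an
additional edge would have to cross an uncrossed edge $e$. Neither face at $e$
can be thin, since the ends of $e$ are adjacent to all other vertices on both
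faces. The faces that are not thin are of three kinds.
\begin{itemize}
\item The inner triangle of a $K_6$ has thin faces behind all its sides.
\item A face with vertices $a,w,b$ has thin faces behind $aw$ and $bw$, which are
its only uncrossed edges.
\item A pocket, say $pfz$, has a thin face behind $pz$. Behind $fz$ lies the
other pocket, but $p$ and $q$ are already adjacent. Behind the open side $pf$
lies a $K_6$, a switch, or a clause. A $K_6$ has a thin face there. So does a
switch, because the door has a true end. So does a clause, because its vertex was
moved across another side.
\end{itemize}
Hence the embedding is maximal.

For $G_2(N)$, note that a hermit can be placed in a thin face at its side, after
which the vertices on each face are still pairwise adjacent. A door between two
switches has such a face, because it has a true end. If the designated side of a
clause is covered, leave $w$ in the tile and use the thin face of the switch.
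Otherwise, move $w$ across another side, which creates a thin face at the
designated side. By Lemma~\ref{lem:k4} the embedding is planar-maximal.\qed
\end{proof}

For the converse we need that the frame and the switches cannot be drawn in any
other way.

\begin{lemma}\label{lem:rigid}
Consider a planar-maximal 1-planar embedding of $G_1(N)$ or $G_2(N)$. Then no two
edges of $B$ cross, and $B$ has the same faces as in its construction. Each
switch has a standard drawing inside its tile, and the edges $zp,zt,zq,zf,pq$
take part in no other crossing.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:k4}, two crossing edges are opposite edges of a $K_4$. As $B^+$
contains no $K_4$, the frame is drawn without crossings. It is 3-connected, so
its faces are determined by Whitney's theorem~\cite{mt}.

In a switch, $zt$ and $zf$ can cross only $pq$, and $pq$ can cross only $zt$ or
$zf$. Thus the path $tzf$ lies in one face of $B$, and so does the edge $pq$. By
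Lemma~\ref{lem:frame}(i), both faces are the tile. The ends of the path and of
the edge alternate around the tile, so $pq$ crosses exactly one of $zt$ and $zf$.
The edge $zp$ can cross only $qt$ or $qf$. It would then have to end at a corner
of the face behind that side, but $p$ is not such a corner. So $zp$ is uncrossed,
and likewise $zq$.\qed
\end{proof}

\begin{lemma}\label{lem:sound}
If $G_1(N)$ has a maximal or $G_2(N)$ has a planar-maximal 1-planar embedding,
then $N$ is satisfiable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rigid} the embedding defines an assignment. Suppose that it is
not satisfying. Then some door between two switches has pockets on both sides, or
some clause has pockets behind all three sides. Let $R$ be the quadrilateral
formed by the two pockets, or the hexagon formed by the clause tile and the three
pockets. The boundary of $R$ alternates between frame vertices and apexes, and
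its edges are uncrossed.

The new vertices of a padding triangle, or of another clause, induce a connected
graph with neighbors at all three corners of their face. These corners are not
all on the boundary of $R$. Hence those vertices and their edges lie outside $R$.
The same holds for the hermit of any door that is not inside $R$.

Conversely, let $h$ be the hermit of a door inside $R$. Its edges lie in no $K_4$
and are uncrossed, so $h$ lies in one of the two tiles at the door. In a switch,
the only region incident with both ends of an open side is its pocket. So $h$
lies in $R$.

\emph{Case 1: $R$ is a quadrilateral.} In $G_1(N)$ it contains only the door, and
an edge between the two apexes can be added across the door. In $G_2(N)$ it also
contains the hermit, which shares a face with the apex of its pocket. Both are
contradictions.

\emph{Case 2: $R$ is a hexagon around the clause $abc$.} An edge from $w$ to a
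corner can cross only the opposite side of the clause. If $w$ were outside $R$,
its edges would thus cross no frame edge. Then $w$ would lie in a face of $B$
incident with $a,b,c$, which is the clause tile. So $w$ lies in $R$.

Suppose that a pocket, say the one at $ab$, contains $w$ or the hermit. If it
contains $w$, then $wa$ and $wb$ stay inside it, and $wc$ runs from $w$ to the
side $ab$. So the pocket contains one or two internally disjoint paths of length
two from $a$ to $b$. The middle vertex of the path nearest to the apex shares a
face with the apex. These two vertices are not adjacent, a contradiction.

Hence $w$ lies in the clause tile, and so does the hermit in the case of
$G_2(N)$. The edges of $w$ are uncrossed, since an edge that left the tile would
end in a pocket that is not incident with its other end. In $G_1(N)$, we can now
join $w$ to an apex across a side of the clause. In $G_2(N)$, the hermit lies in
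the triangle formed by $w$ and the designated side, and it shares a face with
$w$. Again both are contradictions.\qed
\end{proof}

Lemmas~\ref{lem:network}, \ref{lem:complete}, and~\ref{lem:sound} reduce
satisfiability to both problems, which are in \NP.

\begin{theorem}\label{thm:one}
\begin{enumerate}[(i)]
\item It is \NP-complete to decide whether a graph has a maximal 1-planar
embedding. This holds for 3-connected graphs of bounded degree that are given
with a triangulated 1-planar embedding.
\item It is \NP-complete to decide whether a graph has a planar-maximal 1-planar
embedding. This holds for 1-planar graphs of bounded degree.
\end{enumerate}
\end{theorem}

\section{Recognizing Maximal NIC-Planar Graphs}\label{sec:nic}

Maximality of a graph is a statement about all its embeddings, so
Lemma~\ref{lem:k4} is no longer available. The following observation replaces it.
A similar argument is used in~\cite{nic} to identify the kites of an optimal
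graph.

\begin{lemma}\label{lem:twotri}
Let $xy$ cross $ab$ in a NIC-planar embedding. If $c\notin\{x,y\}$ is a common
neighbor of $a$ and $b$, and $d\notin\{a,b\}$ is a common neighbor of $x$ and
$y$, then $c=d$.
\end{lemma}
\begin{proof}
Otherwise the triangles $abc$ and $xyd$ are vertex-disjoint, so they cross a
second time. Each edge of the first contains $a$ or $b$, and each edge of the
second contains $x$ or $y$. Hence the two crossings share two end vertices.\qed
\end{proof}

Let $C$ be the graph of the cuboctahedron with both diagonals added in each of
its six squares. It has 12 vertices and 36 edges, and it is the line graph of the
octahedron. We use only two of its properties.
\begin{enumerate}[(C1)]
\item $C$ has a triangulated NIC-planar embedding whose outer face is a triangle
of uncrossed edges.
\item Each edge lies in exactly one $K_4$, and the copies of $K_4$ are the kites
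of this embedding.
\end{enumerate}

Let $N$ be a network, with or without a probe. The graph $G_3(N)$ consists of
$B^+$, the centers, and the following additions. Each clause receives two new
vertices $x,y$ that form a $K_5$ with its corners. Each black triangle receives a
copy of $C$, whose outer triangle is identified with it. White triangles and the
probe receive no new vertices.

For any side $ab$ of a clause $abc$, we can draw its $K_5$ inside the tile with
the kite $abyx$ and uncrossed edges $cx$ and $cy$. We then say that the clause
\emph{covers} $ab$. Choosing such a drawing for each clause and a standard
drawing for each switch gives a triangulated 1-planar embedding of $G_3(N)$.

We group the copies of $K_4$ in $G_3(N)$ into \emph{clusters}. The two copies in
a switch form one cluster, the five copies in a clause form one cluster, and each
$K_4$ in a copy of $C$ is a cluster by itself. Let $k$ be the number of clusters.
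The embedding just described has one crossing per cluster, so
\begin{equation}\label{eq:count}
m=3n-6+k.
\end{equation}

\begin{lemma}\label{lem:cluster}
In a NIC-planar embedding of $G_3(N)$, the end vertices of each crossing induce a
$K_4$, and each cluster has exactly one crossing.
\end{lemma}
\begin{proof}
Let $xy$ cross $ab$. Let $A$ be the set of common neighbors of $a$ and $b$ other
than $x,y$, and let $X$ be the set of common neighbors of $x$ and $y$ other than
$a,b$. Every edge lies in at least two triangles. So if $A$ or $X$ is empty, then
$a,b,x,y$ induce a $K_4$.

Otherwise $A=X=\{c\}$ by Lemma~\ref{lem:twotri}. As each of the two edges lies in
a second triangle, we may assume that $y$ is adjacent to $a$ and $b$, and that
$b$ is adjacent to $x$ and $y$. Suppose that $x$ and $a$ are not adjacent. The
cliques $\{x,y,b,c\}$ and $\{a,y,b,c\}$ share three vertices, so they lie in the
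same block. By (C2) this block is not black, and it is not a clause because $xa$
is missing. Thus it is a switch, with $\{x,a\}=\{t,f\}$ and
$\{y,b,c\}=\{p,q,z\}$. One of $y$ and $b$ differs from $z$, so one of $xy$ and
$ab$ is a side of the tile. The ends of this side have a common neighbor in the
block behind it. That neighbor is outside the switch, which contradicts
$A=X=\{c\}$.

So each crossing belongs to a cluster. Two crossings in one cluster would share
at least three end vertices. By \eqref{eq:euler} and \eqref{eq:count} there are
at least $k$ crossings, and hence there is exactly one per cluster.\qed
\end{proof}

Given a NIC-planar embedding of $G_3(N)$, call a $K_4$ \emph{chosen} if its
vertices are the end vertices of a crossing. The chosen copies are pairwise
edge-disjoint. In each switch, the chosen $K_4$ contains either the two positive
or the two negative sides. We declare these sides false, which defines \emph{the
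assignment of the embedding}. So in this section, \emph{true ends correspond to
open sides}.

\begin{lemma}\label{lem:nicsat}
The assignment of every NIC-planar embedding of $G_3(N)$ is satisfying.
Conversely, every satisfying assignment $\alpha$ is the assignment of a
triangulated NIC-planar embedding $\Emb_\alpha$, which can be constructed in
polynomial time.
\end{lemma}
\begin{proof}
A door between two switches is not contained in both chosen copies, so it has a
true end. The chosen $K_4$ of a clause contains a side of its tile. This side is
not in the chosen $K_4$ of the neighboring switch, so it has a true end.

Conversely, draw each switch so that its true sides are open, and let each clause
cover a side with a true end. Then no door lies in two kites. Every other frame
edge is a side of a white triangle and lies in at most one kite as well. So the
kites are edge-disjoint, and the embedding is NIC-planar.\qed
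\end{proof}

\begin{lemma}\label{lem:probe}
If an edge can be added to a NIC-planar embedding of $G_3(N)$, then $N$ has a
probe and the assignment of the embedding activates it. Conversely, if a
satisfying assignment $\alpha$ activates the probe, then an edge can be added to
$\Emb_\alpha$.
\end{lemma}
\begin{proof}
Suppose that $xy$ can be added. The embedding has $k$ crossings, so by
\eqref{eq:euler} and \eqref{eq:count} the edge $xy$ crosses some edge $ab$.
Deleting one edge from each of the $k$ old crossings leaves a plane triangulation
that contains $ab$. Its two faces at $ab$ must be $abx$ and $aby$. By
NIC-planarity, no edge of these two triangles lies in a chosen $K_4$.

Each triangle of $G_3(N)$ lies in a block. A triangle in a switch contains two of
$p,q,z$, and hence an edge of the chosen $K_4$. A triangle in a clause also
shares two vertices with the chosen $K_4$. Every edge of a black block lies in a
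chosen $K_4$, and every white triangle has such an edge. Therefore $abx$ and
$aby$ are the two triangles $ptq$ and $pfq$ of the probe. Its door $pt$ lies in
no chosen $K_4$, which means that the probe is activated.

Conversely, if $\alpha$ activates the probe, then none of the five edges of the
probe lies in a kite of $\Emb_\alpha$. So $tf$ can be added across $pq$.\qed
\end{proof}

If $N$ has no probe, then by Lemmas~\ref{lem:nicsat} and~\ref{lem:probe} there
are only two possibilities. Either $N$ is satisfiable and $G_3(N)$ has a
NIC-planar embedding that is triangulated and maximal, or $N$ is unsatisfiable
and $G_3(N)$ is not NIC-planar. This proves the first result of the section.

\begin{theorem}\label{thm:tri}
It is \NP-complete to decide whether a graph has a triangulated NIC-planar
embedding. The same holds for planar-maximal and for maximal NIC-planar
embeddings.
\end{theorem}

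\begin{theorem}\label{thm:dp}
It is \DP-complete to decide whether a graph is maximal NIC-planar. If a maximal
NIC-planar embedding is part of the input, the problem is \coNP-complete.
\end{theorem}
\begin{proof}
That $G$ is NIC-planar is an \NP{} property, and that no $G+e$ is NIC-planar is a
\coNP{} property. This gives both upper bounds.

Let $\varphi_1$ and $\varphi_2$ be 3-CNF formulas on disjoint sets of variables,
and let $s$ be a new variable. Let $\psi$ consist of the clauses of $\varphi_1$
and, for each clause $(\ell_1\vee\ell_2\vee\ell_3)$ of $\varphi_2$, of the two
clauses
\[
(\ell_1\vee\ell_2\vee r)\quad\text{and}\quad(\neg r\vee\ell_3\vee\neg s),
\]
each time with a new variable $r$. Then $\psi$ is satisfiable if and only if
$\varphi_1$ is. It is satisfiable with $s$ true if and only if both formulas are
satisfiable. Let $N$ be the network with a probe from Lemma~\ref{lem:network}. By
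Lemmas~\ref{lem:nicsat} and~\ref{lem:probe}, the graph $G_3(N)$ is maximal
NIC-planar if and only if $\varphi_1$ is satisfiable and $\varphi_2$ is not.

For the second statement, let $\varphi_1$ be empty. Setting $s$ false and every
$r$ true satisfies $\psi$, and this yields a satisfying assignment $\alpha$ of
$N$ that does not activate the probe. The embedding $\Emb_\alpha$ is maximal by
Lemma~\ref{lem:probe}, while the graph is maximal exactly if $\varphi_2$ is
unsatisfiable.\qed
\end{proof}

The instances in Theorems~\ref{thm:tri} and~\ref{thm:dp} are again 3-connected,
have bounded degree, and come with a triangulated 1-planar embedding.

\section{Kite Flips}\label{sec:flip}

We recall the conjecture from~\cite{nic}. In a triangulated NIC-planar embedding,
a \emph{triangle} now means a face bounded by three uncrossed edges. It is
\emph{marked} if it shares a side with a kite. Suppose that $uvx$ and $uvy$ are
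triangles and that $xy$ is a diagonal of a kite. A \emph{kite flip} redraws $xy$
so that it crosses $uv$. Call the flip \emph{admissible} if both triangles are
unmarked, or if both are adjacent to one common kite and to no other.

Lemma~4 of~\cite{nic} lists five necessary conditions on an embedding of a
maximal graph. One says that no two kites share a side. Two concern vertices of
degree three. The last two hold whenever at most one triangle is unmarked.
Conjecture~1 of~\cite{nic} asserts that a graph is maximal NIC-planar if it has a
maximal embedding that meets these conditions and stays maximal under every
sequence of admissible kite flips.

\begin{theorem}\label{thm:conj}
There is a graph that is not maximal NIC-planar but has a maximal NIC-planar
embedding that meets the five conditions and allows no admissible kite flip.
Hence Conjecture~1 of~\cite{nic} is false.
\end{theorem}
\begin{proof}
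Apply the construction of Lemma~\ref{lem:network} to the formula with one
variable $s$ and no clauses. The network $N$ is a cycle of nine switches, from
which a path through two more switches leads to the probe. Setting $s$ true
activates the probe, so $G_3(N)$ is not maximal.

Let $\alpha$ be the satisfying assignment with $s$ false. By
Lemma~\ref{lem:probe}, the embedding $\Emb_\alpha$ is maximal. No two of its
kites share a side, and no vertex has degree three. The door of the probe is
covered, so $pfq$ in the probe is the only unmarked triangle. Thus the five
conditions hold.

Each of the nine switches on the cycle has exactly one true end on the cycle. So
each of the nine edges of the cycle has exactly one true end. The end by which
the path leaves the cycle is false, so both switches on the path have their true
end towards the cycle. Therefore every switch has an open side that is covered by
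a neighboring switch.

A kite flip needs two adjacent triangles whose vertices induce a $K_4$. By (C2)
and the absence of clauses, they are the two pockets of a switch. These are
adjacent to the kite of their own switch and to that of a neighbor. So the flip
is not admissible.\qed
\end{proof}

The switches of the cycle can all change their drawing at once, but none of them
can do so alone. Theorem~\ref{thm:dp} also limits any repair of the conjecture.
Unless $\NP=\coNP$, maximality of a NIC-planar graph has no certificate that can
be checked in polynomial time.

\section{Dense Instances}\label{sec:dense}

The linear-time algorithms in~\cite{b-opt,nic} require exactly the maximum number
of edges. Our problems become hard as soon as the density may drop by any
constant.

\begin{corollary}\label{cor:dense}
For every $\varepsilon>0$, Theorem~\ref{thm:one}(i) holds for graphs with at
least $(4-\varepsilon)n$ edges, and Theorems~\ref{thm:tri} and~\ref{thm:dp} hold
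for graphs with at least $(3.6-\varepsilon)n$ edges.
\end{corollary}
\begin{proof}
In one padding triangle of $G_1(N)$, repeatedly extend the innermost triangle to
a further $K_6$. Each step adds 3 vertices and 12 edges. All new faces are thin,
except for the new innermost triangle, so Lemma~\ref{lem:complete} still holds.
The new vertices of the padding triangle still induce a connected graph with
neighbors at all three corners, so Lemmas~\ref{lem:rigid} and~\ref{lem:sound}
hold as well.

In $G_3(N)$ we enlarge one copy of $C$ in the manner of the nested optimal graphs
of~\cite{nic}. Into its innermost triangle $a_1a_2a_3$, insert a new copy of $C$
with outer triangle $b_1b_2b_3$, three vertices $x_1,x_2,x_3$, and the kites
$a_ix_{i-1}b_ix_i$, with indices modulo three. This adds 15 vertices and 54
edges, and it preserves (C1). The neighbors of $x_i$ induce a triangular prism,
so $x_i$ lies in just two copies of $K_4$, both of which are new kites. The only
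common neighbors of $a_i$ and $b_i$ are $x_{i-1}$ and $x_i$. So (C2) is
preserved, too.

In both cases $O(n/\varepsilon)$ steps reach the required density, and the degree
stays bounded.\qed
\end{proof}

\section{Conclusion}\label{sec:concl}

Deciding whether a graph has a maximal embedding is \NP-complete for both
1-planarity and NIC-planarity. In particular, the rotation system in the
algorithm of Eades et al.\ cannot be dispensed with unless $\mathcal{P}=\NP$.
Deciding whether a graph is maximal NIC-planar is \DP-complete, and kite flips do
not suffice to verify it.

We have not settled the recognition of maximal 1-planar \emph{graphs}. The
algorithm stated in~\cite{b-pre} tests each graph $G+e$ only for a (fully)
triangulated embedding, and we know of no proof that this is enough. Our results
neither use nor contradict that statement. Since our clause gadgets sit in
separating triangles, it also remains to decide whether
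Theorem~\ref{thm:one}(i) holds for 4-connected graphs.

\end{document}
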